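\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}\newcommand{\Fq}{\mathbb F_q}\newcommand{\PP}{\mathbb P}
\newcommand{\Lef}{\mathbf L}\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}\newcommand{\OO}{\mathcal O}\newcommand{\TT}{\mathcal T}
\newcommand{\Mod}{\mathcal M}\newcommand{\Mot}{K_0(\mathrm{Var}_{\C})}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pos}{pos}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}\newtheorem{mainthm}[prop]{Main Theorem}
\newtheorem{assn}[prop]{Assumption}
\theoremstyle{remark}\newtheorem{example}[prop]{Example}

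\title[Hitchin fibers in the Grothendieck ring]{Irregular Hitchin fibers of arbitrary rank and genus in the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the class in the Grothendieck ring of varieties of every Hitchin fiber with reduced spectral curve, for irregular Higgs bundles of any rank, with any polar divisor, on a curve of any genus. The class is a product of Jacobians times an explicit polynomial in the class of the affine line. The ring is neither localized nor completed, and the parabolic weights may lie on any number of walls.
\end{abstract}
\maketitle

\section{Introduction}

The Hitchin map sends a Higgs bundle to its characteristic polynomial, or equivalently to its spectral curve. Over a smooth spectral curve the fiber is a Jacobian. The other fibers depend on the singularities of the curve and, if it is reducible, on the stability condition.

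Let $C$ be a smooth projective complex curve of genus $g$ and $D$ an effective divisor on it. An irregular Higgs bundle is a vector bundle $\mathcal E$ of some rank $r$ with a morphism
\[
\theta\colon\mathcal E\to\mathcal E\otimes K_C(D).
\]
Ivanics, Stipsicz and Szab\'o \cite[Main Theorem 1.2]{ISS} computed the classes in $\Mot$ of all singular Hitchin fibers when $r=2$, $C=\PP^1$, and $D$ has degree $4$ and is supported at two points. Their fibers are curves. We compute the classes in the same ring for all $r$, $C$ and $D$, under one condition.

\begin{assn}\label{assn}
The spectral curve is reduced.
\end{assn}

This holds for \emph{every} fiber as soon as the prescribed polar part makes the spectral curves smooth over one pole, for instance if one leading coefficient has distinct eigenvalues. In particular it holds in all seven cases of \cite{ISS}. We write $\Lef$ for the class of the affine line. The formulas behind the next statement are given in Section~\ref{sec:precise}.

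\begin{mainthm}\label{thm:main}
Let $Z$ be a reduced spectral curve and let $C_1,\dots,C_n$ be the normalizations of its components. For all parabolic weights, the stable and the semistable Hitchin fiber over $Z$ have classes of the form
\[
[\Jac C_1]\cdots[\Jac C_n]\cdot P(\Lef)\in\Mot ,
\]
where $P$ is a polynomial with integer coefficients. For generic weights $P$ is given by a closed formula in terms of an embedded resolution of $Z$, and the same holds for each stratum on which the leading coefficients of $\theta$ have fixed Jordan types. For special weights $P$ is given by an explicit recursion over the subcurves of $Z$.
\end{mainthm}

The main point is that the equality holds in $\Mot$ itself. It cannot be deduced from point counts, or from Hall algebra computations in the Grothendieck ring of stacks, since $\Lef$ is a zero divisor \cite{Bo}. We do not treat non-reduced spectral curves, for which the arguments of Section~\ref{sec:wall} break down. We also take the spectral curve as given, and do not tabulate, as \cite{ISS} does, which singular curves occur for given polar parts.

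\subsection{Wall-crossing}
The closed formula does not involve the weights. This gives the following extension of the invariance statement in \cite[Theorem 1.3]{ISS}.

\begin{thm}\label{thm:wall}
Under Assumption~\ref{assn}, the class in $\Mot$ of each Jordan stratum of a Hitchin fiber is the same for all degrees and all generic weights.
\end{thm}

\subsection{Compactified Jacobians and affine Springer fibers}
For generic weights our fibers are fine compactified Jacobians \cite{Es,MRV}. Chaudouard and Laumon \cite{CL} expressed their point counts through weighted orbital integrals. Migliorini, Shende and Viviani \cite{MSV} proved that their cohomology does not depend on the polarization, and computed the nodal case. Kivinen and Tsai \cite{KT} computed the unweighted orbital integrals, which give point counts for irreducible $Z$.

The closest result is due to Oblomkov \cite{Ob}. He proves polynomiality in the unlocalized Grothendieck ring, with an explicit formula, for the varieties of lattices attached to a \emph{unibranch} plane curve singularity. He also obtains refinements by colength and for modules of higher rank, which we do not consider. Here the singularities are arbitrary and $Z$ may be reducible, so that stability enters.

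Our proof of polynomiality combines wall-crossing with B\'edard's refinement of flags \cite{Be} and the reduction method of Deligne and Lusztig \cite{DL}. He \cite{He} applied that method to affine Lusztig varieties, and Lemma~\ref{lem:flow} is a variant of an argument of He and Nie \cite{HN}. We then identify the polynomial by counting points, following Schiffmann \cite{Sch}, Mozgovoy--Schiffmann \cite{MS} and Mellit \cite{Me}. The use of blow-ups is modeled on \cite{NY,Mau}.

Section~\ref{sec:precise} contains the precise statements, and Section~\ref{sec:prep} introduces auxiliary moduli spaces. Polynomiality is proved in Sections~\ref{sec:wall} and~\ref{sec:red}. The polynomial is computed in Sections~\ref{sec:snc} and~\ref{sec:blow}.

\section{The precise version of the Main Theorem}\label{sec:precise}

Let $S$ be the total space of $K_C(D)$, and let $T\subset S$ be the reduced union of the fibers over the poles. Higgs bundles with spectral curve $Z\subset S$ correspond to torsion-free sheaves $\F$ of rank one on $Z$ \cite{BNR,Sc}. Let $Z_1,\dots,Z_n$ be the components of $Z$ and $\delta$ its total delta invariant. For $I\subset[n]=\{1,\dots,n\}$ put
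\[
Z_I=\sum_{v\in I}Z_v,\qquad J_I=\prod_{v\in I}[\Jac C_v],\qquad J=J_{[n]} .
\]
The Higgs subbundles correspond to the largest subsheaves $\F_I$ supported on the curves $Z_I$.

A point $p\in Z\cap T$ is an eigenvalue of a leading coefficient of $\theta$, and the stalk of $\F|_T$ at $p$ is its generalized eigenspace. The type of this $\OO_{T,p}$-module is the partition $\mu_p$ that lists the Jordan block sizes. As in \cite{ISS}, we attach a real weight $\alpha_p$ to each generalized eigenspace. If $Z_v$ has degree $r_v$ over $C$, the parabolic degree of $\F_I$ is $\chi(\F_I)+b(I)$, where
\[
b(I)=\sum_{v\in I}b_v,\qquad b_v=(g-1)r_v+\sum_p\alpha_p\,(Z_v\cdot T)_p .
\]
Adding a multiple of $(r_v)$ to $b$, we arrange that $\chi(\F)+b([n])=0$. Then $\F$ is stable (semistable) if $\chi(\F_I)+b(I)<0$ (respectively $\le0$) for all nonempty proper $I$. We call $b$ \emph{generic} if $b(I)\notin\Z$ for all such $I$, and \emph{special} otherwise.

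From now on $S$ may be any smooth quasi-projective surface, $Z\subset S$ any reduced projective curve, $T\subset S$ any smooth closed curve (possibly empty) having no common component with $Z$, and $b\in\R^n$ any vector with $b([n])\in\Z$.

\subsection{Statement of results for generic weights}
Let $\Mod_\mu(b)$ be the moduli space of stable sheaves with Jordan types $\mu=(\mu_p)$. When polar parts with regular leading coefficients are prescribed, as in \cite{ISS}, the Hitchin fiber is the stratum in which every $\mu_p$ has one part. Indeed, such a polar part is conjugate to the companion matrix of its characteristic polynomial.

Put $\hbar=(q-1)(1-z)$. For a partition $\lambda$ with $\ell$ parts, whose cells have arm and leg lengths $a$ and $l$, put
\[
\tau_\lambda=\prod_{\text{cells}}z^aq^l,\quad
N_\lambda=\prod_{\text{cells}}(q^l-z^{a+1})(q^{l+1}-z^a),\quad
\Xi_\lambda=q^{-\ell}+(q-1)\sum_{i=1}^\ell q^{-i}z^{-\lambda_i}.
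\]
Let $H_\lambda[X]$ be the modified Macdonald polynomial, with the convention $H_{(2)}=s_2+zs_{11}$, $H_{(1,1)}=s_2+qs_{11}$. Square brackets denote plethystic substitution. The Hall--Littlewood functions $h_\lambda=H_\lambda|_{z=0}$ form a basis of the symmetric functions over $\mathbb Q(q)$.

Choose a sequence of point blow-ups $\pi\colon Y\to S$ over $Z$ such that $\pi^{-1}(Z\cup T)$ has simple normal crossings and the strict transforms of $Z_1,\dots,Z_n,T$ are disjoint. Number the exceptional curves $E_j$ in any way. Let $m_j(I)$ be the multiplicity of $E_j$ in $\pi^*Z_I$, and $k_j(I)$ its intersection number with the strict transform of $Z_I$. For $p\in Z\cap T$, let $E_{j(p)}$ be the curve over $p$ that meets the strict transform of $T$. Summing over one partition $\lambda^j$ for each $E_j$, define
\[
\Phi_I=\sum_{(\lambda^j)}\ \prod_j\frac{(qzu_j)^{|\lambda^j|}\,\tau_{\lambda^j}^{-E_j^2}\,\Xi_{\lambda^j}^{k_j(I)}}{N_{\lambda^j}}
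\prod_{\substack{j<j'\\E_j\cap E_{j'}\ne\emptyset}}H_{\lambda^j}[\Xi_{\lambda^{j'}}]
\prod_{p\in Z\cap T}H_{\lambda^{j(p)}}[X_p].
\]
Let $W_I$ be the coefficient of $\prod_ju_j^{m_j(I)}$ in $\Phi_I/\Phi_\emptyset$.

\begin{thm}\label{thm:generic}
There are polynomials $P_\mu\in\Z[q]$ such that
\begin{equation}\label{eq:main}
\sum_\mu P_\mu(q)\prod_ph_{\mu_p}[X_p]
=\lim_{z\to1}\frac{q^\delta}{\hbar^{\,n-1}}\sum_{\{I_1,\dots,I_k\}}(-1)^{k-1}(k-1)!\;W_{I_1}\cdots W_{I_k},
\end{equation}
where the last sum runs over the set partitions of $[n]$. For every generic $b$,
\[
[\Mod_\mu(b)]=J\cdot P_\mu(\Lef)\quad\text{in }\Mot .
\]
\end{thm}

The polynomial $\sum_\mu P_\mu$ of the whole fiber is obtained by omitting the last product in $\Phi_I$. We write $P_I$ for this polynomial when $Z$ is replaced by $Z_I$.

\subsection{Statement of results for special weights}
Call $I$ \emph{integral} if $b(I)\in\Z$. For such $I$, let $\Mod^s_I$ and $\Mod^{ss}_I$ be the moduli spaces of stable sheaves and of S-equivalence classes of semistable sheaves on $Z_I$ with $\chi=-b(I)$. We put $[\PP^{-1}]=0$.

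\begin{thm}\label{thm:special}
Let $b$ be arbitrary, $I$ integral and $v\in I$. Then in $\Mot$
\begin{align*}
[\Mod^s_I]&=\sum_{\{I_0,\dots,I_k\},\ v\in I_0}(-1)^k\,J_{I_0}P_{I_0}(\Lef)\prod_{j=1}^k[\Mod^s_{I_j}]\,\big[\PP^{Z_{I_0}\cdot Z_{I_j}-1}\big],\\
[\Mod^{ss}_I]&=\sum_{\{I_1,\dots,I_k\}}[\Mod^s_{I_1}]\cdots[\Mod^s_{I_k}].
\end{align*}
Both sums run over the set partitions of $I$ into integral subsets.
\end{thm}

\begin{example}
A node off $T$ contributes the factor $\Xi_{(1)}=1+\hbar/qz$ to $W_I$. So for nodal $Z$ the polynomial is $q^{\delta-n+1}$ times the number of spanning trees of the dual graph, as in \cite{MSV}. A node with both branches transversal to $T$ contributes $\Xi_{(1)}s_2+s_{11}$. For an irreducible rational curve with only this singularity we get $(q-1)h_{(2)}+h_{(1,1)}$ at the node. This recovers the non-compact fibers of class $\Lef-1$ in \cite{ISS}.

Two smooth rational curves that meet transversally twice, or are simply tangent once, have generic classes $2\Lef$ and $2\Lef+1$. On a wall, Theorem~\ref{thm:special} gives $([\Mod^s],[\Mod^{ss}])=(\Lef-1,\Lef)$ and $(\Lef,\Lef+1)$, as in \cite[Theorem 2.1]{ISS}. On the wall every point of $\Mod^{ss}$ is represented by an invertible sheaf, so the same values hold in the degenerate cases. In case (3b) of \cite[Theorem 2.5]{ISS} they are smaller by $1$ than the values stated there.
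\end{example}

\section{Preparatory material}\label{sec:prep}

\subsection{The Grothendieck ring}
Let $X_k\to B$ be finitely many morphisms of varieties and $p_k\in\Z[\Lef]$. Suppose that $\sum p_k[(X_k)_s]=0$ over the residue field of every scheme-theoretic point $s\in B$. Then $\sum p_k[X_k]=0$, by spreading out and noetherian induction. The linear algebra of Sections~\ref{sec:prep}--\ref{sec:red} is valid over every extension field of $\C$, and we use this principle without further comment. Sums and intersections of subspaces form families after stratifying by their dimensions.

\subsection{Chains of lattices}
Let $V$ be a finite-dimensional vector space over $\K=\C((x))$. A \emph{chain} $c$ is a decreasing sequence $(\Lambda_i)_{i\in\Z}$ of $\C[[x]]$-lattices with $\Lambda_{i+m}=x\Lambda_i$. Repetitions are allowed. Its \emph{blocks} are $G_i=\Lambda_i/\Lambda_{i+1}$. The \emph{position} $\pos(c,c')$ of two chains is the matrix
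\[
a_{ij}=\dim\ (\Lambda_i\cap\Lambda'_j)/(\Lambda_{i+1}\cap\Lambda'_j+\Lambda_i\cap\Lambda'_{j+1}).
\]
Row $i$ lists the graded dimensions of the flag that $c'$ cuts on $G_i$. Inserting these flags into $c$ gives the \emph{refinement of $c$ by $c'$}. Any two chains have a common adapted basis.

Suppose no block is zero and $a_{ij}\neq0$ only for $j=w(i)$, where $w$ is a bijection of $\Z$. Then $w(i+m)=w(i)+m$, and we say that the position is the \emph{permutation} $w$, the block sizes being understood. For $m\ge2$, let $s_i$ exchange $i+km$ and $i+1+km$ for all $k$.

A \emph{coarsening} of $c$ is a chain $(\Lambda_{\phi(i)})$ with $\phi$ monotone and periodic. A \emph{gallery} is a sequence of chains $c_0,\dots,c_k$, $k\geq1$, in which one of any two neighbors is a coarsening of the other. Its \emph{shape} consists of the maps $\phi$ and the block sizes. The \emph{gallery function} of a shape assigns to $(c,c')$ the class of the variety of galleries of this shape from $c$ to $c'$.

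\begin{lem}\label{lem:gallery}
The gallery functions and the indicator functions of positions span the same $\Z[\Lef]$-module. In particular this module is closed under convolution.
\end{lem}

\begin{proof}
Given $c_0$ and $c$, consider the refinements of $c$ of a given shape and with a given position relative to $c_0$. They form a product of orbits of parabolic subgroups on flag varieties, hence a union of Schubert cells that depends only on $\pos(c_0,c)$. The position of a coarsening of $c$ is determined by $\pos(c_0,c)$. By induction on $k$, a gallery function is therefore a finite combination of indicator functions.

Conversely, refine each of two chains by the other and delete repetitions. This identifies the pairs in a given position with the pairs whose position is a certain permutation $w$. If $w$ is increasing, the two chains agree up to numbering. Otherwise $w(i)>w(i+1)$ for some $i$. Then the second chain cuts on $\Lambda_i/\Lambda_{i+2}$ a complement $U'$ of $U=\Lambda_{i+1}/\Lambda_{i+2}$. Replacing $U$ by $U'$ gives the position $ws_i$, which has fewer inversions. So the indicator function of $w$ is the convolution of that of the condition $U\cap U'=0$ with that of $ws_i$. The first factor equals
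\[
\sum_k(-1)^k\Lef^{k(k-1)/2}\,[\mathrm{Gr}(k,U\cap U')],
\]
which is a combination of gallery functions. Since galleries can be concatenated, induction finishes the proof.
\end{proof}

\subsection{Decorated line bundles}
Let $\widetilde Z=\coprod_vC_v$. A \emph{cluster} is a finite set of points of $\widetilde Z$ together with two invertible elements $x,y$ of the product $V$ of the Laurent series fields at these points. We require that $x$ have positive valuation in each factor and that $V=\K[y]$, where $\K=\C((x))$. Thus $y$ has distinct eigenvalues over $\K$. The \emph{rank} of the cluster is $\dim_\K V$, and its \emph{slopes} are the ratios $\val y/\val x$ in the factors of $V$.

Fix finitely many disjoint clusters. A \emph{decorated line bundle} is a line bundle $\LL$ on their complement with one of the following two kinds of data.
\begin{enumerate}
\item[(a)] At each cluster, a chain $c$ in $\LL\otimes V$ with prescribed $\pos(c,y^{-1}c)$.
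\item[(b)] At each cluster, a gallery in $\LL\otimes V$ of prescribed shape with $c_k=y^{-1}c_0$.
\end{enumerate}
Intersecting all lattices with the part of $\LL\otimes V$ on the curves $C_v$, $v\in I$, gives the \emph{subobject} on $I$. Projecting them gives the \emph{quotient} on $[n]\setminus I$.

A \emph{selection} $\sigma$ picks, at each cluster, one lattice $\Lambda_i$ with $0\le i<m$ from one of the chains. It extends $\LL$ to a torsion-free sheaf on a curve with normalization $\widetilde Z$. Let $\chi^\sigma_I$ be the Euler characteristic of its subobject on $I$. We prescribe the numbers $\chi^\sigma_{[n]}$, and then speak of a \emph{position type} in case (a) and of a \emph{gallery type} in case (b).

A \emph{parameter} consists of $b\in\R^n$ and numbers $\omega_\sigma\ge0$ with sum $1$, such that
\[
d_I=b(I)+\sum_\sigma\omega_\sigma\chi_I^\sigma
\]
vanishes for $I=[n]$. Stability means $d_I<0$ for all nonempty proper $I$, and semistability means $d_I\le0$. The parameter is \emph{positive} if all $\omega_\sigma>0$. It is \emph{simple} if $b$ is generic and $\omega$ is concentrated on one selection, taken from the chains $c_0$ in case (b).

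The stable objects of a given type have a class in $\Mot$, as follows. Let $\bar\LL$ be the line bundle on $\widetilde Z$ generated by a fixed selection. All lattices are modules over the order $\C[[x]][x^Ny]$, where $N$ depends only on the type. Hence all selections lie between fixed twists of $\bar\LL$, and stability bounds the multidegree of $\bar\LL$. So stable objects trivialized at a point of each $C_v$ form a constructible subset of a product of Grassmann bundles over finitely many components of $\mathrm{Pic}\,\widetilde Z$. The torus $\mathbb G_m^n/\mathbb G_m$ acts freely on it. After stratification there is a Zariski locally trivial quotient, and we take its class.

\begin{prop}\label{prop:poly}
The class of the stable objects lies in $J\cdot\Z[\Lef]$ for every gallery type with a positive parameter, and for every position type with a simple parameter.
\end{prop}

This is proved in the next two sections. It has the following consequence.

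\begin{cor}\label{cor:poly}
For generic $b$ we have $[\Mod_\mu(b)]\in J\cdot\Z[\Lef]$.
\end{cor}

\begin{proof}
At each point $p$ of $\mathrm{Sing}\,Z\cup(Z\cap T)$ choose formal coordinates $x,y$ on $S$ that vanish on no branch of $Z$, with $T=\{y=0\}$ if $p\in T$. The branches at $p$ form a cluster. The completed stalk of $\F$ is an arbitrary lattice $\Lambda$ with $y\Lambda\subset\Lambda$. For $c=(x^i\Lambda)$, the position $\pos(c,y^{-1}c)$ records this inclusion and the type of $\Lambda/y\Lambda$. So $\Mod_\mu(b)$ is piecewise a finite disjoint union of spaces of position type.
\end{proof}

\section{Crossing walls}\label{sec:wall}

\begin{lem}\label{lem:ext}
Let $A$ and $Q$ be objects of gallery type on disjoint sets of components, with the same maps $\phi$. The objects with subobject $A$ and quotient $Q$ form a vector space $E(Q,A)$, whose origin is the direct sum. It is additive in $A$, and its dimension depends only on the types of $A$ and $Q$.
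\end{lem}

\begin{proof}
The space is a direct sum over the clusters, so consider one of them. Let $V_A,V_Q$ be the ambient spaces and $H=\Hom_\K(V_Q,V_A)$. Let $H_j\subset H$ be the lattice of maps that send the $j$-th chain of $Q$ into that of $A$, term by term. Lifting an adapted basis of $V_Q$ shows that every possible chain $c_j$ is the image of the direct sum under $1+f_j$, for a unique $f_j\in H/H_j$.

One of $H_j,H_{j+1}$ contains the other, with index determined by the block sizes. The gallery conditions read $f_j\equiv f_{j+1}$ modulo $H_j+H_{j+1}$, where $f_k=y^{-1}f_0y$. The map
\[
\partial\colon H^k\to H^k,\qquad(f_j)_{0\le j<k}\mapsto(f_j-f_{j+1})_{0\le j<k}
\]
is bijective, because $y$ has no common eigenvalue on $V_A$ and $V_Q$. The required space is $\partial^{-1}\big(\bigoplus(H_j+H_{j+1})\big)/\bigoplus H_j$. Its dimension is $\val\det\partial+\sum_j\dim(H_j+H_{j+1})/H_j$.
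\end{proof}

Fix a gallery type and a positive parameter. The differences $\chi_I^\sigma-\chi_I^{\sigma'}$ are bounded, so the possible equations $d_I=0$ define a locally finite set of walls in the convex set of parameters. For a semistable object, call $I$ \emph{tight} if $d_I=0$. Following \cite{Es}, call the object \emph{$v$-quasistable} if no proper tight set contains $v$. These are the stable objects for the parameter obtained by adding $(n-1)\epsilon$ to $b_v$ and $-\epsilon$ to the other coordinates, for small $\epsilon>0$. That parameter lies on no wall.

\begin{prop}\label{prop:wall}
Let $X^s$ and $X^v$ denote classes of stable and of $v$-quasistable objects. Then
\begin{equation}\label{eq:wall}
X^s_{[n]}=\sum(-1)^k\,X^v_{I_0}\prod_{j=1}^kX^s_{I_j}\,[\PP E(Q,A_j)].
\end{equation}
The sum runs over the set partitions $\{I_0,\dots,I_k\}$ of $[n]$ with $v\in I_0$, and over the types of objects $Q$ on $I_0$ and $A_j$ on $I_j$ that have $d=0$ and add up to the given type.
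\end{prop}

\begin{proof}
We have $d_I+d_{I'}\le d_{I\cap I'}+d_{I\cup I'}$, so tight sets are closed under union and intersection. As all $\omega_\sigma$ are positive, the subobject on a union of disjoint tight sets is a direct sum. The minimal nonempty proper tight sets of a $v$-quasistable object are disjoint, avoid $v$, and carry stable subobjects. There are none exactly when the object is stable. Hence $X^s_{[n]}$ is the sum, with signs $(-1)^k$, of the classes of $v$-quasistable objects with $k$ such sets $I_1,\dots,I_k$ marked.

A marked object is an extension of a $v$-quasistable $Q$ by a sum of stable $A_j$, and every such extension is semistable. We claim that it is $v$-quasistable if and only if its components in all $E(Q,A_j)$ are nonzero. If the $j$-th component vanishes, then $[n]\setminus I_j$ is tight. Conversely, let $I\ni v$ be proper and tight. Then $I\supset I_0$ because $Q$ is $v$-quasistable, and $I$ is disjoint from some $I_j$ because the $A_j$ are stable. So $[n]\setminus I_j$ is tight and $A_j$ splits off. This proves the claim. Dividing by the automorphisms of $Q$ and the $A_j$, which are scalars, gives \eqref{eq:wall}.
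\end{proof}

\begin{cor}\label{cor:indep}
Assume Proposition~\ref{prop:poly} for fewer than $n$ components. Modulo $J\cdot\Z[\Lef]$, the class of a gallery type is the same for all positive and all simple parameters, and the class of a position type is the same for all simple parameters.
\end{cor}

\begin{proof}
The terms of \eqref{eq:wall} with $k>0$ lie in $J\cdot\Z[\Lef]$, so $X^s_{[n]}\equiv X^v_{[n]}$ for every $v$. Thus each positive parameter gives the same class as some chamber. At a general point of a wall $d_I=0$, the choices $v\in I$ and $v\notin I$ lead to the two adjacent chambers, so all chambers give the same class. A simple parameter has the same stable objects as the positive parameters near it. The statement on position types follows from Lemma~\ref{lem:gallery}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}, given Theorem~\ref{thm:generic}]
The proof of Proposition~\ref{prop:wall} applies to sheaves on $Z_I$, with $E(Q,A)=\Ext^1_S(Q,A)$. The supports have no common component, so $\Hom$ and $\Ext^2$ vanish. By Riemann--Roch, $\dim E(Q,A_j)=Z_{I_0}\cdot Z_{I_j}$. Theorem~\ref{thm:generic} gives $X^v_{I_0}=J_{I_0}P_{I_0}(\Lef)$, and the first formula follows. The second holds because the points of $\Mod_I^{ss}$ are the direct sums of stable sheaves on the parts of a partition of $I$.
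\end{proof}

\section{Reduction to smooth curves}\label{sec:red}

We prove Proposition~\ref{prop:poly} by induction on $n$. By Lemma~\ref{lem:gallery} and Corollary~\ref{cor:indep}, it suffices to treat position types with simple parameters, and we may change the selection at will. We work at one cluster and keep the types at the others fixed. Write $X(a)$ for the class modulo $J\cdot\Z[\Lef]$ when $\pos(c,y^{-1}c)=a$. Repeated lattices are deleted. A \emph{combination} is a finite $\Z[\Lef]$-linear combination.

\subsection{Elementary moves}
Let $\mathfrak a$ and $\mathfrak a'$ be the algebras of $\K$-linear endomorphisms that preserve every lattice of $c$ and of $y^{-1}c$, respectively. Define the \emph{length}
\begin{equation}\label{eq:length}
\ell(a)=\dim\mathfrak a/(\mathfrak a\cap\mathfrak a')=\sum_{0\le i<m,\ i'\ge i,\ j'<j}a_{ij}\,a_{i'j'} .
\end{equation}
The second equality is read off from a common adapted basis.

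\begin{lem}\label{lem:refine}
Refining $c$ by $y^{-1}c$ writes $X(a)$ as a sum of classes $X(a')$ with $\ell(a')\le\ell(a)$. Consequently $X(a)$ is a sum of classes $X(w)$ of permutations with $\ell(w)\le\ell(a)$.
\end{lem}

\begin{proof}
Stratify by $a'=\pos(c^+,y^{-1}c^+)$, where $c^+$ is the refinement. The matrix $a'$ determines both $a$ and the fact that $c^+$ is this refinement. So each stratum has class $X(a')$.

Let $\mathfrak b\subset\mathfrak a$ and $\mathfrak b'\subset\mathfrak a'$ be the algebras of $c^+$ and $y^{-1}c^+$. We have $\mathfrak a\cap\mathfrak a'\subset\mathfrak b$, hence $\mathfrak b\cap\mathfrak b'=\mathfrak a\cap\mathfrak b'$. Therefore
\[
\ell(a')\le\dim\mathfrak b/(\mathfrak a\cap\mathfrak a')+\dim\mathfrak a'/\mathfrak b'=\ell(a).
\]
The period is bounded by the rank, so repeated refinement stops. At that point every row has one nonzero entry. No column is zero, so by periodicity the position is a permutation.
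\end{proof}

A \emph{move} replaces $w$ by $s_iws_i$, exchanging the two block sizes, provided that $w(i)>w(i+1)$ or $w^{-1}(i)>w^{-1}(i+1)$.

\begin{lem}\label{lem:move}
If $w'$ arises from $w$ by a move, then either $X(w)=X(w')$ and $\ell(w)=\ell(w')$, or $X(w)$ is a combination of classes of smaller length.
\end{lem}

\begin{proof}
We may assume $w'\ne w$, so that $w\{i,i+1\}$ is not a translate of $\{i,i+1\}$ by $m\Z$. Let $\bar c$ be $c$ without the lattices $\Lambda_{i+1+km}$, and take the selection from $\bar c$. Both $w$ and $w'$ induce the same position $\bar a=\pos(\bar c,y^{-1}\bar c)$. On $G=\Lambda_i/\Lambda_{i+2}$ the chains $y^{-1}\bar c$ and $y\bar c$ each cut one nonzero proper subspace. Call these $U_+$ and $U_-$.

The chain $c$ is given by $\bar c$ and $U=\Lambda_{i+1}/\Lambda_{i+2}$. Its position is $w$ if and only if, for both signs,
\[
U=U_\pm\ \text{ when }w^{\pm1}(i)<w^{\pm1}(i+1),\qquad U\oplus U_\pm=G\ \text{ otherwise}.
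\]
Indeed, these conditions prescribe $\pos(c,y^{-1}\bar c)$ and $\pos(\bar c,y^{-1}c)$. Those two matrices determine $\pos(c,y^{-1}c)$, since each submatrix lying over an entry of $\bar a$ has at most one nonzero row.

Suppose exactly one of the two inequalities defining a move holds. Then for $w'$ exactly the other one holds. Both $X(w)$ and $X(w')$ are the class of the objects $\bar c$ with $U_+\oplus U_-=G$. By \eqref{eq:length}, both lengths equal $\ell(\bar a)$.

Suppose both inequalities hold, and put $N=\dim G_i\cdot\dim G_{i+1}$. In \eqref{eq:length}, merging the two rows adds no term, and merging the two columns removes $N$. So $\ell(\bar a)=\ell(w)-N$. The common complements $U$ of $U_+$ and $U_-$ have class $\Lef^{N-k^2}[\mathrm{GL}_k]$, where $k=\dim U_+/(U_+\cap U_-)$. Refining $\bar c$ by $y^{-1}\bar c$ inserts $U_+$, so $k$ is constant on each stratum of Lemma~\ref{lem:refine}. These strata have length at most $\ell(\bar a)$.
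\end{proof}

By induction on the length we obtain the following principle.
\begin{itemize}
\item[$(*)$] If every permutation can be brought by moves into a certain set, then every $X(a)$ is a combination of classes $X(w)$ with $w$ in that set.
\end{itemize}

\subsection{Separating the slopes}
Consider real sequences $(t_i)$ with $t_{i+m}=t_i+1$. Call such a sequence \emph{straight} for $w$ if $\nu_i=t_{w(i)}-t_i$ satisfies $\nu_{w(i)}=\nu_i$. Call $w$ \emph{normal} if it has a weakly increasing straight sequence in which $t_i=t_j$ implies $\nu_i=\nu_j$.

\begin{lem}\label{lem:flow}
Every permutation can be made normal by moves.
\end{lem}

\begin{proof}
Let a general increasing sequence evolve by $\dot t_i=t_{w(i)}-t_i$. Write it as $t^0+\xi$, where $t^0$ is straight and $\xi$ is $m$-periodic with sum zero on each cycle of $w$ modulo $m$. The solution is $t(s)=t^0+s\nu+e^{s(w-1)}\xi$, and the last term tends to zero.

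A general trajectory never lies on two different hyperplanes $t_i=t_j$ at once. If $w$ preserves such a hyperplane, so does the flow, and the trajectory never meets it. So when $t_i$ overtakes $t_j$, we have $t_{w(i)}>t_{w(j)}$. If we keep renumbering the indices in increasing order of $t(s)$, each crossing is therefore a move.

For a general starting point, $t^0_i-t^0_j\notin\Z$ whenever $i,j$ lie on different cycles. Stop at a large time $s$ for which all $s\nu_i$ are integers. The order of $t(s)$ then refines that of the straight sequence $t^0+s\nu$, which has ties only within cycles.
\end{proof}

For a slope $\nu=h/e$, written in lowest terms with $e>0$, let $V_\nu$ be the product of the factors of $V$ of slope $\nu$. Choose integers $\alpha,\beta$ with $\alpha e+\beta h=1$, and put
\[
x_\nu=x^\alpha y^\beta,\qquad y_\nu=y^ex^{-h}\qquad\text{on }V_\nu .
\]
Then $x_\nu$ has positive valuation, and $x,y$ are Laurent monomials in $x_\nu,y_\nu$. So $(V_\nu,x_\nu,y_\nu)$ is a cluster, of rank $(\dim_\K V_\nu)/e$. Call a position \emph{finite} if it implies $y\Lambda_0=\Lambda_0$.

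\begin{lem}\label{lem:split}
For normal $w$, the class $X(w)$ is a combination of classes in which the cluster is replaced by the clusters $(V_\nu,x_\nu,y_\nu)$, each with a finite position.
\end{lem}

\begin{proof}
For $t\in\R$ put $\Lambda^t=\Lambda_i$, where $i$ is minimal with $t_i\ge t$. Select $\Lambda^0$. For a jump $t=t_i$ let $G^t$ be the graded piece, and put $\nu(t)=\nu_i$. The position of $(\Lambda^t)$ relative to $(y^{-1}\Lambda^t)$ is the permutation $t\mapsto t+\nu(t)$ of the jumps.

Let $\nu=h/e$ be the least value of $\nu(t)$. Then $y\Lambda^t\subset\Lambda^{t+\nu}$. The induced map on $G^t$ is bijective if $\nu(t)=\nu$, and zero otherwise. The same is thus true of the endomorphism induced by $\eta=y^ex^{-h}$, which preserves every $\Lambda^t$. By Hensel's lemma, the idempotent onto the factors of $V$ where $\eta$ has valuation zero lies in $\C[[x]][\eta]$. So it splits every $\Lambda^t$. Repeating the argument on the complement, we get
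\[
\Lambda^t=\bigoplus_\nu\Lambda_\nu^t,\qquad y\Lambda_\nu^t=\Lambda_\nu^{t+\nu},\qquad\Lambda^t_\nu\subset\LL\otimes V_\nu ,
\]
where $\Lambda^t_\nu$ jumps exactly when $\nu(t)=\nu$. Giving such a filtration is the same as giving, for each $\nu$, an $x_\nu$-periodic chain with prescribed block sizes whose lattices are fixed by $y_\nu$.

The chain $c$ consists in addition of a flag in $G^t$ for each jump $t$ modulo $\Z$. The permutation $w$ prescribes its position relative to the pull-back by $y$ of the flag in $G^{t+\nu(t)}$. Fix $\nu=h/e$ and representatives $t$ of its jumps modulo $\frac1e\Z$. For $0\le j\le e$, pull back the flags in $G^{t+j\nu}$ to $G^t$ by $y^j$. This gives $x_\nu$-periodic refinements $c_0,\dots,c_e$ of $(\Lambda_\nu^t)$. The only conditions on them are that $c_e=y_\nu^{-1}c_0$ and that consecutive ones have prescribed positions. By Lemma~\ref{lem:gallery}, forgetting $c_1,\dots,c_{e-1}$ gives a combination of positions of $(c_0,y_\nu^{-1}c_0)$. They are finite, since $y_\nu\Lambda_\nu^0=\Lambda_\nu^0$.
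\end{proof}

\subsection{Translating the coordinate}
\begin{lem}\label{lem:shift}
Let $a$ be finite, and let $f\in\C[[x]]$ be such that $y-f$ is invertible in $V$. Then $X(a)$ is a combination of classes for the cluster $(V,x,y-f)$.
\end{lem}

\begin{proof}
We may assume that $y$ has valuation zero in every factor, as otherwise there are no objects. Refinements and moves with $0\le i\le m-2$ keep $\Lambda_0$. So $(*)$ also holds for finite positions and permutations of $\{0,\dots,m-1\}$.

Let $i$ be the largest index with $j=w(i)<i-1$. For $i'>i$ we have $w(i')\ge i>j+1$, so $w^{-1}(j+1)<i=w^{-1}(j)$. The move by $s_j$ raises $w(i)$ by one and does not change $w(i')$ for $i'>i$. We may therefore assume that $w(i)\ge i-1$ for all $i$.

Now $w$ is a product of cycles on intervals. The position is $w$ if and only if $y\Lambda_i\subset\Lambda_{i-1}$ for all $i$, and the induced map $G_i\to G_{i-1}$ is bijective when $w(i)=i-1$ and zero otherwise. Indeed, under these conditions the lattices at the ends of the intervals are fixed by $y$, and the bijections account for all rows and columns of an interval but one. The conditions do not change when $y$ is replaced by $y-f$. They depend only on $\pos(c,(y-f)^{-1}c)$, and allow finitely many values for it.
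\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Call a cluster \emph{stationary} if it has only one slope and this slope is an integer. Consider a cluster of rank at least two with the single slope $0$. We claim that $(V,x,y-f)$ is a non-stationary cluster for some $f\in\C[[x]]$. Start with $f=0$. As long as $y-f$ has a single integral slope $k$, add to $f$ the multiple of $x^k$ that cancels the leading term in the first factor. This stops because $y\notin\K$. If $y-f$ then vanishes in some factor, add a high power of $x$ to $f$. This proves the claim.

By $(*)$ and Lemmas~\ref{lem:flow}, \ref{lem:split} and~\ref{lem:shift}, we can now replace any cluster by clusters that are non-stationary or of rank one. Their ranks are at most the old rank, and are smaller if the old cluster was non-stationary. After finitely many steps all clusters have rank one. A chain at such a cluster is just an extension of $\LL$ across the point. The space of stable objects is then empty, or else $n=1$ and it is a component of $\mathrm{Pic}\,C_1$. Its class is $0$ or $J$.
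\end{proof}

\section{Sheaves on normal crossing curves}\label{sec:snc}

It remains to identify the polynomials of Corollary~\ref{cor:poly}. Spread out $S,Z,T,\pi$, the moduli spaces and the identities of that corollary over a finitely generated ring. For infinitely many $q$ we obtain a reduction to $\Fq$ with the same resolution data, in which all components, blow-up centers and intersection points are defined over $\Fq$. In this section and the next we work over such a field.

For a finite-length module $M$ of type $\mu$ at a rational point of a smooth curve, put $h_M=h_\mu$. We use two results from \cite{Me}, where partitions are conjugate to ours.
\begin{enumerate}
\item[(M1)] \cite[Section 2]{Me} The Hall algebra of these modules is commutative. The coefficient of $x_1^{n_1}x_2^{n_2}\cdots$ in $h_M$ counts the flags of submodules with successive lengths $n_1,n_2,\dots$. The average of $h_M$ over the extensions in $\Ext^1(M'',M')$ is $h_{M'}h_{M''}$.
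\item[(M2)] \cite[Section 5]{Me} Let $(\mathcal E,\vartheta)$ run over the bundles on $\PP^1$ with no summand of positive degree, equipped with a nilpotent endomorphism of generic Jordan type $\lambda$. For a rational point $p$,
\[
\sum\frac{z^{-\deg\mathcal E}\,h_{(\mathcal E,\vartheta)|_p}[X]}{|\Aut(\mathcal E,\vartheta)|}=\frac{H_\lambda[X]}{N_\lambda}.
\]
Setting $X=1$ gives the count without the marked point.
\end{enumerate}

Let $S'$ be one of the surfaces in the sequence $Y\to\dots\to S$. We denote strict transforms of $T$ by $T$. Let $B\subset S'$ be the preimage of $Z$ or the exceptional locus, and let $\iota_v$ be the normalization maps of its components. A coherent sheaf $\F$ with set-theoretic support in $B$ is \emph{negative} if $\Hom(\iota_{v*}L,\F)=0$ for all $v$ and all line bundles $L$ with $\chi(L)\ge0$. Negative sheaves are pure, and they are closed under subsheaves and extensions. For pure $\F$ with support cycle $\gamma$ put
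\[
\wt(\F)=\frac{q^{\chi(\OO_\gamma)}\,z^{-\chi(\F)}\,u^\gamma}{|\Aut\F|}\prod_ph_{(\F|_T)_p}[X_p],
\qquad\Omega(B)=\sum_{\F\text{ negative}}\wt(\F).
\]
Here $u^\gamma$ has one variable for each component. We set the squares of the variables of $Z_1,\dots,Z_n$ equal to zero. The finiteness of the coefficients will follow from their computation.

\begin{lem}\label{lem:mult}
Let $A,Q$ be pure sheaves supported in $B$ with $\Hom(A,Q\otimes K_{S'}(T))=0$. Then the pairs $A\subset\F$ with quotient $Q$, counted with their automorphisms, have total weight $\wt(A)\wt(Q)$.
\end{lem}

\begin{proof}
By Serre duality $\Ext^2(Q,A(-T))=\Ext^2(Q,A)=0$. So $\Ext^1(Q,A)$ surjects onto $\Ext^1_T(Q|_T,A|_T)$, and (M1) applies. If $\gamma,\gamma'$ are the support cycles, then $|\Ext^1(Q,A)|/|\Hom(Q,A)|=q^{\gamma\cdot\gamma'}$ and $\chi(\OO_{\gamma+\gamma'})=\chi(\OO_\gamma)+\chi(\OO_{\gamma'})-\gamma\cdot\gamma'$.
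\end{proof}

Let $g_v$ be the genus of $C_v$, and put $\kappa_I=\prod_{v\in I}\big(q^{1-g_v}z\,|\Jac C_v(\Fq)|/\hbar\big)$. Let $u^I$ be the product of the variables of the $Z_v$, $v\in I$. In this section we prove the following.

\begin{prop}\label{prop:snc}
On $Y$ we have $\Omega(\pi^{-1}Z)=\sum_Iu^I\kappa_I\Phi_I$.
\end{prop}

\subsection{One component}
Let $R$ be a component of $\pi^{-1}Z$, of genus $g_R$ and self-intersection $e$. For a pure sheaf $\F$ supported on $R$, let $K(\F)$ be the subsheaf killed by the equation of $R$. The \emph{generic type} of $\F$ is the Jordan type of this equation at the generic point of $R$. Let $T_a$ be finitely many curves meeting $R$ transversally at distinct rational points $p_a$. Let $\TT$ be a torsion sheaf on $R$ supported at rational points, and let $\rho(\F)$ be the proportion of maps $K(\F)\to\TT$ whose kernel is negative.

\begin{lem}\label{lem:one}
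Let $\lambda$ be a partition of $r$. Summing over $\F$ of generic type $\lambda$,
\[
\sum_\F\frac{q^{\chi(\OO_{rR})}z^{-\chi(\F)}\rho(\F)}{|\Aut\F|}\prod_ah_{\F|_{T_a}}[X_a]
=\Theta_\lambda\prod_aH_\lambda[X_a]\prod_ph_{\TT_p}[\Xi_\lambda].
\]
Here $\Theta_\lambda=(qz)^r\tau_\lambda^{-e}/N_\lambda$ if $R\cong\PP^1$, and $\Theta_{(1)}=q^{1-g_R}z\,|\Jac R(\Fq)|/\hbar$ for any $R$.
\end{lem}

\begin{proof}
\emph{Step 1: passing to bundles on $R$.} Use $m$ variables in each $X_a$, with $m$ large and prime to $q$. By (M1) we are counting sheaves with an $m$-step flag of submodules in each $\F|_{T_a}$. These are the pure sheaves on the $m$-th root stack along $\sum T_a$, taken near $R$ \cite{BV}. The preimage $\mathcal R$ of $R$ is a smooth orbifold curve.

Filter $\F$ by the kernels of the powers of the equation of $R$. Let $\G_j$ be the $j$-th graded piece twisted by $\OO((1-j)R)$. It is a bundle on $\mathcal R$ of rank $r_j=\lambda'_j$, and the equation gives inclusions $\G_1\supset\G_2\supset\cdots$. For $\F'=\F/\G_1$ we have $\mathcal Tor_1(\F',\OO_{\mathcal R})=\G_2$. Since $\Ext^2$ vanishes on $\mathcal R$, there is an exact sequence
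\[
0\to\Ext^1_{\mathcal R}(\F'|_{\mathcal R},\G_1)\to\Ext^1(\F',\G_1)\to\Hom(\G_2,\G_1)\to0 .
\]
So the extensions that induce a given inclusion $\G_2\subset\G_1$ have weighted number $q^{-\chi(\F'|_{\mathcal R},\G_1)}$. Computing the derived restriction of $\F'$ from its graded pieces gives $\chi(\F'|_{\mathcal R},\G_1)=\chi(\G_2,\G_1)-er_1(r-r_1)$. By induction, the sheaves with a given sequence $(\G_j)$ have weighted number
\[
q^{\,e\sum_{j<k}r_jr_k-\sum_j\chi(\G_{j+1},\G_j)} .
\]
For the underlying sheaves, $\chi(\F)=\sum_j\chi(\G_j)+e\sum_j(j-1)r_j$. Also $\chi(\OO_{rR})=r(1-g_R)-e\binom r2$. So the embedding of $R$ enters the sum only through the factor $\tau_\lambda^{-e}$.

\emph{Step 2: the points $p_a$.} Fix the underlying bundle $K$ of $\G_1$, of rank $\ell=r_1$, and the generic fibers of the $\G_j$. Refine these fibers to a complete flag. It cuts $\G_j$ into parabolic line bundles $\LL_{ij}$, $i\le r_j$. Each consists of a line bundle $L_{ij}$ and a label $\sigma_a(i,j)\in\{1,\dots,m\}$ at every $p_a$. We have $L_{i,j+1}=L_{ij}(-D_{ij})$, where $D_{ij}$ is any effective divisor that contains $p_a$ whenever $\sigma_a(i,j+1)<\sigma_a(i,j)$.

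Fix the labels and the divisors. The flags in $K|_{p_a}$ form a Schubert cell determined by $\sigma_a$. Lifting one graded piece at a time, we see that the choices of $\G_{j+1}\subset\G_j$ form an iterated affine space of dimension
\[
\sum_{i'<i\le r_{j+1}}\chi(\LL_{i,j+1},\LL_{i'j}/\LL_{i',j+1}).
\]
For parabolic line bundles, $\chi(\LL,\LL')=\chi(L,L')-\#\{a:\sigma_a<\sigma'_a\}$. So the exponents of $q$ and $z$ are affine functions of the degrees, plus one function of $\sigma_a$ for each $a$. Raising $\deg L_{i1}$ by one, with the $D_{ij}$ fixed, leaves the above dimensions unchanged. It raises $\chi(\F)$ by $\lambda_i$ and $-\sum_j\chi(\G_{j+1},\G_j)$ by $c_i=\ell-r_{\lambda_i}-r_{\lambda_i+1}$. Summing over divisors and labels gives
\begin{equation}\label{eq:char}
A_\lambda\prod_{i=1}^\ell(q^{c_i}z^{-\lambda_i})^{\deg L_{i1}}\prod_aH'_\lambda[X_a],
\end{equation}
where $A_\lambda$ depends only on $\lambda$ and $R$, and $H'_\lambda$ only on $\lambda$.

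\emph{Step 3: the sheaf $\TT$.} Now fix the kernel $\bar K$ of $K\to\TT$, with the flag in its generic fiber, and sum over $K$ and the map. Let $\mathcal I=\mathrm{Frac}(\OO_{R,p})/\OO_{R,p}$, and take a local basis of $\bar K$ adapted to the flag. At $p$ we must choose a submodule $M_\ell\subset\TT_p$ and an injection $(\psi_1,\dots,\psi_\ell)\colon M_\ell\to\mathcal I^\ell$.

Put $M_i=\bigcap_{k>i}\ker\psi_k$, and let $n_i$ be the length of $M_i/M_{i-1}$. Passing from $\bar K$ to $K$ raises the $i$-th degree by $n_i$. A given flag $(M_i)$ arises from $\prod_iq^{(i-1)n_i}\,|\mathrm{Inj}(M_i/M_{i-1},\mathcal I)|$ injections. On each group of equal parts of $\lambda$, the numbers $c_i+i-1$ are the numbers $\ell-i$ in reverse order.

In the Hall algebra put $\mathbf 1(t)=\sum_Mt^{\mathrm{length}\,M}[M]$. Sorting the maps $M\to\mathcal I$ by their kernels shows that the generating series of injections is $\mathbf 1(qt)/\mathbf 1(t)$. So the local sum is the coefficient of $[\TT_p]$ in
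\[
\mathbf 1(1)\prod_{i=1}^\ell\frac{\mathbf 1(qt_i)}{\mathbf 1(t_i)},\qquad t_i=q^{\ell-i}z^{-\lambda_i}.
\]
By (M1), $h_M[X]$ is the coefficient of $[M]$ in $\prod_i\mathbf 1(x_i)$. So the local sum equals $h_{\TT_p}[1+(q-1)\sum t_i]=h_{\TT_p}[q^\ell\Xi_\lambda]$. Dividing by $|\Hom(K,\TT_p)|$ leaves $h_{\TT_p}[\Xi_\lambda]$.

\emph{Step 4: the remaining factors.} What is left is the sum of \eqref{eq:char} over the flagged negative bundles $\bar K$. We may compute it on the surface $R\times\mathbb A^1$ with $\TT=0$. There $\F$ is a bundle $\mathcal E$ with a nilpotent endomorphism. Since $\G_j\subset\G_1$, its kernel is negative if and only if $\mathcal E$ is. For $R=\PP^1$, apply (M2) to $\mathcal E(2)$, which has degree $\chi(\mathcal E)+r$. This gives $\Theta_\lambda$ and $H'_\lambda=H_\lambda$. For $r=1$ we count line bundles with $\chi<0$.
\end{proof}

\subsection{Gluing the components}
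\begin{proof}[Proof of Proposition~\ref{prop:snc}]
Order the components as $R_1,R_2,\dots$, with the strict transforms first and then the $E_j$. A pure sheaf $\F$ is filtered by its largest subsheaves $\F^{\le v}$ supported on $R_1\cup\dots\cup R_v$. The quotients $\F_v$ are pure and supported on $R_v$. By Lemma~\ref{lem:mult}, the sheaves with given quotients have total weight $\prod_v\wt(\F_v)$.

The subsheaf of $\F$ killed by the equation of $R_v$ is the kernel of the connecting map
\[
K(\F_v)\to\TT_v=\F^{\le v-1}(R_v)|_{R_v},
\]
and $\F$ is negative if and only if all these kernels are. The connecting map is the image of the extension class under
\[
\Ext^1(\F_v,\F^{\le v-1})\to\Ext^1(K(\F_v),\F^{\le v-1})=\Hom(K(\F_v),\TT_v).
\]
This map is onto, since $\Ext^2$ vanishes between pure sheaves with no common component. So the connecting map is uniformly distributed. At a point of $R_{v'}\cap R_v$ with $v'<v$, the sheaf $\TT_v$ is isomorphic to $\F_{v'}|_{R_v}$.

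Now sum over the $\F_v$ by Lemma~\ref{lem:one}, starting from the last component. If $\F_v$ has generic type $\lambda$, the sum over it leaves the factor $h_{\F_{v'}|_{R_v}}[\Xi_\lambda]$ at each such point. The later sum over $\F_{v'}$ of generic type $\eta$ turns this factor into $H_\eta[\Xi_\lambda]$. Since $H_{(1)}[\Xi_\lambda]=\Xi_\lambda$, the result is the stated series.
\end{proof}

\section{Sheaves on arbitrary reduced curves}\label{sec:blow}

\subsection{Blowing down}
\begin{lem}\label{lem:blow}
Let $\varpi\colon S''\to S'$ be one of the blow-ups, with exceptional curve $E$. Then $\Omega(\varpi^{-1}B\cup E)/\Omega(E)$ involves only cycles $\gamma$ with $\gamma\cdot E\ge0$. Its coefficient at $u^{\varpi^*\beta}$ is the coefficient of $\Omega(B)$ at $u^\beta$.
\end{lem}

\begin{proof}
This is clear if the center is not on $B$, so assume it is. The filtration in Step 1 above shows that the negative sheaves supported on $E$ are the iterated extensions of the $\OO_E(k)$ with $k\le-2$. Let $\G$ be negative on $S''$. Take a quotient $Q$ of this kind with maximal multiplicity, and let $\G'$ be the kernel. Then $\G'$ is negative and
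\begin{equation}\label{eq:perp}
\Hom(\G',\OO_E(-2))=0 ,
\end{equation}
and this decomposition is unique. Since $(K_{S''}+T)\cdot E\le0$, the sheaf $Q\otimes K_{S''}(T)$ is again negative, so Lemma~\ref{lem:mult} applies. Hence the quotient series counts the negative $\G'$ that satisfy \eqref{eq:perp}.

For such $\G'$, the groups $\Hom(\OO_E(-1),\G')$ and $\Ext^2(\OO_E(-1),\G')$ vanish, the second by \eqref{eq:perp} and Serre duality. So $\gamma\cdot E=\dim\Ext^1(\OO_E(-1),\G')\ge0$, with equality exactly when $\mathrm{RHom}(\OO_E(-1),\G')=0$. By Orlov's decomposition of the derived category of a blow-up \cite{Or}, this means that $\G'=\varpi^!\F=L\varpi^*\F\otimes\OO(E)$, with $\F=R\varpi_*\G'$. The top cohomology sheaf of $\F$ has nonzero pull-back, so $\F$ is a sheaf. It is negative by the adjunction between $R\varpi_*$ and $\varpi^!$.

Conversely, let $\F$ be negative on $S'$. Being pure, it is locally the cokernel of an injective square matrix. So $\varpi^!\F$ is a pure sheaf whose cycle is the pull-back of that of $\F$. It is negative by adjunction, because $R\varpi_*\OO_E(k)$ is a sheaf of finite length for $k\ge-1$. It satisfies \eqref{eq:perp} because $\varpi_*\OO_E(-1)=0$. Finally, $\varpi^!$ preserves $\chi(\F)$, $\chi(\OO_\gamma)$, automorphisms and the restriction to $T$.
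\end{proof}

On series that involve only cycles with $\gamma\cdot E\ge0$, taking the part with $\gamma\cdot E=0$ is a ring homomorphism. At every step, apply this and Lemma~\ref{lem:blow} to the series of the preimage of $Z$ divided by the series of the exceptional locus. Proposition~\ref{prop:snc} then gives
\begin{equation}\label{eq:Omega}
\Omega(Z)=\sum_Iu^I\kappa_IW_I .
\end{equation}

\subsection{From negative sheaves to stable sheaves}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Define the slope of a rank-one torsion-free sheaf on $Z_I$ as $(\chi+b(I))/|I|$. Perturb the given generic $b$ so that $1,b_1,\dots,b_n$ are linearly independent over $\mathbb Q$. This does not change the slope-stable sheaves on $Z$ with the given Euler characteristic. Sheaves with different supports now have different slopes.

Let $\Omega_c$ be the total weight of the pure sheaves on the subcurves of $Z$ all of whose subsheaves have slope at most $c$. Lemma~\ref{lem:mult} applies whenever the supports have no common component, and the squares of the variables are zero. So Harder--Narasimhan filtrations give
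\[
\log\Omega_c=\sum_{\F\text{ stable, of slope}\,\le c}\wt(\F).
\]

A sheaf on $Z_I$ contains a sum $\bigoplus_{v\in I}\iota_{v*}L_v$ with bounded colength. Hence the slopes of negative sheaves are bounded above, say by $c$. Given $\F$, let $A\subset\F$ be the largest iterated extension of quotients of sheaves $\iota_{v*}L$ with $\chi(L)\ge0$. Then $\F/A$ is negative, and $A$ is the only subsheaf of this kind with negative quotient. Lemma~\ref{lem:mult} gives $\Omega_c=\Pi\cdot\Omega(Z)$, where $\Pi$ counts such pure $A$ with all slopes at most $c$. A quotient of $\iota_{v*}L$ is $\iota_{v*}L$ itself or has finite length, so $\chi(A)\ge0$. Thus $\Pi$ is a Laurent polynomial in $z$.

It follows that for $\chi\ll0$ the coefficient of $u^{[n]}z^{-\chi}$ in $\log\Omega(Z)$ counts the slope-stable sheaves on $Z$ with Euler characteristic $\chi$. Twisting by a smooth rational point of $Z_1$ raises $\chi$ by one and replaces $b_1$ by $b_1-1$. Since $\Omega(Z)$ does not depend on $b$, the coefficient is constant for $\chi\ll0$. Twisting by one point on every component preserves slope-stability, so the constant is
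\[
\frac{q^{\chi(\OO_Z)}}{q-1}\sum_\mu|\Mod_\mu(b)(\Fq)|\prod_ph_{\mu_p}[X_p].
\]
This constant is also the limit at $z=1$ of $(1-z)$ times the coefficient of $u^{[n]}$ in $\log\Omega(Z)$.

Insert \eqref{eq:Omega} and $\chi(\OO_Z)=\sum_v(1-g_v)-\delta$. We find that the polynomials provided by Corollary~\ref{cor:poly} satisfy \eqref{eq:main} for infinitely many values of $q$. The $W_I$ are rational in $q$ and $z$, so \eqref{eq:main} holds identically.
\end{proof}

This also completes the proofs of Theorem~\ref{thm:special}, Main Theorem~\ref{thm:main} and Theorem~\ref{thm:wall}.

\end{document}
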